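\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\R}{{\bf R}}
\newcommand{\Z}{{\bf Z}}
\newcommand{\C}{{\bf C}}
\newcommand{\Hil}{{\mathcal H}}
\newcommand{\K}{{\mathcal K}}
\newcommand{\B}{{\mathcal B}}
\newcommand{\D}{{\mathcal D}}
\newcommand{\F}{{\mathcal F}}
\newcommand{\G}{{\mathcal G}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ad}{{\rm Ad}}
\newcommand{\Ker}{{\rm Ker}}
\newcommand{\id}{{\rm id}}
\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}
\newcommand{\cstar}{C$^*$-algebra}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{definition}[theo]{Definition}
\newenvironment{pf}[1][Proof]{\par\noindent{\it #1.}\ }{\hfill$\square$\par\vspace{3mm}}
\numberwithin{equation}{section}

\title{Quasi-diagonal flows without the\\ Weyl--von Neumann theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

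\begin{document}
\maketitle

\begin{abstract}
Kishimoto and Robinson characterized quasi-diagonal flows by completely
positive maps and showed that quasi-diagonality holds in every faithful
essential representation of the crossed product. We give a short proof, for
arbitrary \cstar s, which uses no form of the Weyl--von Neumann theorem. The
required projection is the range projection of one explicit finite-rank
operator.
\medskip

MSC(2020) 46L55
\end{abstract}

\section{Introduction}

Quasi-diagonality of a \cstar\ is defined by means of one faithful
representation. Voiculescu showed that it then holds in every faithful
representation without non-zero compact operators \cite{Voi76}, and that it can
be detected by completely positive (CP) maps into matrix algebras \cite{Voi91}.
(See \cite{Br04} for a survey.) Kishimoto and Robinson \cite{KR} carried these
results over to flows. Our purpose is to simplify the proof.

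We recall their definitions. Unitary flows are strongly continuous, and
representations may be degenerate unless we say otherwise.

\begin{definition}
Let $\alpha$ be a flow on a \cstar\ $A$ and $(\pi,U)$ a covariant
representation. The pair $(\pi(A),U)$ is {\em quasi-diagonal} if, given finite
sets $\F\subset A$, $\omega\subset\Hil_\pi$ and $\eps>0$, some finite-rank
projection $E$ satisfies
$$
\|[E,\pi(x)]\|\leq\eps\|x\|,\qquad \|(1-E)\xi\|\leq\eps\|\xi\|,\qquad
\|[E,U_t]\|\leq\eps
$$
for $x\in\F$, $\xi\in\omega$ and $|t|\leq1$. It is {\em pseudo-diagonal} if, in
place of the last inequality, some unitary flow $v$ on $E\Hil_\pi$ satisfies
\begin{equation}\label{pd}
\|E\pi\alpha_t(x)E-v_tE\pi(x)Ev_t^*\|\leq\eps\|x\|,\qquad x\in\F,\ |t|\leq1.
\end{equation}
The flow $\alpha$ has either property if some such pair with $\pi$ faithful and
non-degenerate has it.
\end{definition}

Call a covariant representation $(\rho,V)$ {\em ample} if the representation
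$\rho\times V$ of $A\times_\alpha\R$ is faithful and has no non-zero compact
operator in its range. The main theorem combines Theorems 1.4, 1.5 and 1.6 of
\cite{KR} (we use the numbering of the arXiv version). It also includes the
equivalence of the two notions, which was left open there and is due to
Kishimoto \cite{K12}.

\begin{theo}\label{main}
For a flow $\alpha$ on a \cstar\ $A$, not necessarily separable or unital, the
following are equivalent.
\begin{enumerate}
\item[$(1)$] $\alpha$ is quasi-diagonal.
\item[$(2)$] Given a finite set $\F\subset A$ and $\eps>0$, one can find a flow
$\beta$ on a finite-dimensional \cstar\ $B$ and a CP contraction
$\phi\colon A\to B$ with
$$
\|\phi(x)\|\geq(1-\eps)\|x\|,\qquad
\|\phi(x)\phi(y)-\phi(xy)\|\leq\eps\|x\|\|y\|
$$
and $\|\beta_t\phi-\phi\alpha_t\|\leq\eps$, for $x,y\in\F$ and $|t|\leq1$.
\item[$(3)$] Given a finite set $\F\subset A$ and $\eps>0$, one can find a
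covariant representation $(\pi,U)$ and a finite-rank projection $E$ with
$$
\|E\pi(x)E\|\geq(1-\eps)\|x\|,\qquad \|[E,\pi(x)]\|\leq\eps\|x\|
$$
and $\|[E,U_t]\|\leq\eps$, for $x\in\F$ and $|t|\leq1$.
\item[$(4)$] $(\rho(A),V)$ is quasi-diagonal for every ample $(\rho,V)$.
\end{enumerate}
They are also equivalent to each of the variants $(1')$--$(4')$. In $(1')$ and
$(4')$ read pseudo-diagonal for quasi-diagonal, in $(2')$ the last inequality is
$\|\beta_t\phi(x)-\phi\alpha_t(x)\|\leq\eps\|x\|$, and in $(3')$ the last
inequality is \eqref{pd}, for some $v$.
\end{theo}

The proof in \cite{KR} rests on a Weyl--von Neumann theorem for
``$\alpha$-differentiable'' CP maps of $A\times_\alpha\R$ which are
multiplicative modulo the compacts. That theorem requires infinite block
decompositions and control of the domains of unbounded generators. Even for the
trivial flow the proofs we know \cite{Voi91,Br04} go through Voiculescu's
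Weyl--von Neumann theorem.

We avoid this step altogether. Given (3) and vectors $\omega$ in $\Hil_\rho$, we
find an almost intertwining contraction $Y$ which carries $\omega$ nearly
isometrically into the range of an almost invariant finite-rank projection $G$
in another representation. The range of $Y^*G$ almost contains $\omega$. It need
not be almost invariant, because $Y^*G$ may have small singular values. This is
cured by passing to
$$
Z=Y^*G+\eps TG,
$$
where $T$ is an almost intertwining isometry with range orthogonal to that of
$Y^*G$. The range projection of $Z$ proves (4). The results we quote are Glimm's
lemma on vector states, the existence of quasi-central approximate units,
Stinespring's theorem and the faithfulness of regular representations of
$A\times_\alpha\R$. The original proof uses all of these as well.

There are two further theorems of Voiculescu type in \cite{KR}, Theorems 3.1
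and 1.7. Neither is needed for Theorem~\ref{main}, but both can be recovered
quickly.

\begin{theo}\label{WV}
Let $A$ be separable and let $(\pi,U)$, $(\rho,V)$ be non-degenerate covariant
representations on separable spaces, with $U_t=e^{itH_U}$ and $V_t=e^{itH_V}$.
Suppose that $\rho\times V$ has no non-zero compact operator in its range and
$\Ker(\rho\times V)\subset\Ker(\pi\times U)$. Then there are isometries
$W_n\colon\Hil_\pi\to\Hil_\rho$ for which $\pi(x)-W_n^*\rho(x)W_n$, $x\in A$, and
the closure of $H_U-W_n^*H_VW_n$ are compact and tend to zero in norm. If the
hypotheses also hold with the two representations interchanged, the $W_n$ can be
chosen unitary.
\end{theo}

\begin{theo}\label{hom}
Let $\alpha$, $\beta$ be flows on $A$, $B$. Let $\phi\colon A\to B$ and
$\psi\colon B\to A$ be equivariant homomorphisms, and let $(\chi_s)$ be a
homotopy of equivariant endomorphisms from $\chi_0=\psi\phi$ to $\chi_1=\id_A$.
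If $\beta$ is quasi-diagonal, so is $\alpha$.
\end{theo}

Section 2 contains four lemmas of a standard kind, and Section 3 the proof of
Theorem~\ref{main}. In Section 4 we prove Theorems~\ref{WV} and \ref{hom}. The
methods of that section are those of Arveson \cite{Ar} and Voiculescu
\cite{Voi91}, and we claim no novelty for them. Absorption theorems for actions
of more general groups can be found in Section 3 of Gabe and Szab\'o \cite{GS}.

\section{Approximate intertwiners}

Let $\F=\F^*$ be a compact subset of the unit ball of $A$. For covariant
representations $(\pi,U)$, $(\rho,V)$ and a bounded operator
$X\colon\Hil_\pi\to\Hil_\rho$ put
$$
\Delta(X)=\sup\{\|\rho(x)X-X\pi(x)\|,\ \|V_tX-XU_t\|:\ x\in\F,\ |t|\leq1\}.
$$
This is a seminorm with $\Delta(X^*)=\Delta(X)$ and
$\Delta(XY)\leq\Delta(X)\|Y\|+\|X\|\Delta(Y)$. For a projection $F$ on
$\Hil_\rho$,
\begin{equation}\label{corner}
\Delta(F)=\sup\{\|(1-F)\rho(x)F\|,\ \|(1-F)V_tF\|:\ x\in\F,\ |t|\leq1\}.
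\end{equation}

The convex hull of an approximate unit of an ideal in a \cstar\ contains a
quasi-central approximate unit (\cite{Ar}, \cite[3.12.14]{Ped}). We use this in
the following form, a special case of a lemma of Kasparov \cite[1.4]{Kas}.

\begin{lem}\label{qc}
Let $U$ be a unitary flow on $\Hil$, $\G\subset\B(\Hil)$ a norm-compact set,
$L\subset\Hil$ a finite-dimensional subspace and $\delta>0$. There is a
finite-rank operator $0\leq e\leq1$ such that $e=1$ on $L$ and
$\|[e,c]\|\leq\delta$ for $c\in\G\cup\{U_t:|t|\leq1\}$.
\end{lem}
\begin{pf}
The finite-rank projections whose ranges contain $L$, viewed as constant
functions, form an approximate unit of $C([-1,1],\K(\Hil))$. The elements of
$\G$ and the function $t\mapsto U_t$ are multipliers of this algebra.
\end{pf}

Let $D\subset\B(\Hil)$ be a \cstar\ containing $1$ and $\K(\Hil)$. Glimm's lemma
\cite[11.2.1]{Dix} says that a state of $D$ vanishing on $\K(\Hil)$ is a
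weak$^*$ limit of vector states. The usual matrix trick (cf.\ \cite{Ar}) turns
it into a statement about representations.

\begin{lem}\label{glimm}
Let $\sigma$ be a unital representation of such a $D$ which vanishes on
$\K(\Hil)$. There is a net of contractions $T_i\colon\Hil_\sigma\to\Hil$ such
that $aT_i-T_i\sigma(a)\to0$ strongly for $a\in D$ and, for any
finite-dimensional subspaces $L\subset\Hil_\sigma$ and $M\subset\Hil$,
eventually $T_i$ maps $L$ isometrically into $M^\perp$.
\end{lem}
\begin{pf}
Fix $L$, $M$ and an orthonormal basis $\xi_1,\ldots,\xi_n$ of $L$. Apply Glimm's
lemma to the state
$[a_{jk}]\mapsto n^{-1}\sum\lan\xi_j,\sigma(a_{jk})\xi_k\ran$ of $M_n(D)$. We
obtain a net of $n$-tuples $(\eta_j)$ in $\Hil$ with
$\lan\eta_j,a\eta_k\ran\to\lan\xi_j,\sigma(a)\xi_k\ran$ for $a\in D$. Taking for
$a$ the identity and the projection onto $M$, we see that a perturbation tending
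to zero makes the $\eta_j$ orthonormal and orthogonal to $M$. Put
$T\xi_j=\eta_j$ and $T=0$ on $L^\perp$. Letting $L$ and $M$ increase we get a
net with the second property such that $T_i^*aT_i\to\sigma(a)$ weakly for all
$a\in D$. Then
$$
\|aT_i\xi-T_i\sigma(a)\xi\|^2=\lan\xi,T_i^*a^*aT_i\xi\ran
-2\,{\rm Re}\lan\sigma(a)\xi,T_i^*aT_i\xi\ran+\|T_i\sigma(a)\xi\|^2
$$
tends to zero.
\end{pf}

Note that $\|(aT_i-T_i\sigma(a))d\|\to0$ for any $d$ of finite rank, uniformly
for $a$ in a compact subset of $D$.

\begin{lem}\label{cov}
Let $(\pi,U)$ and $(\rho,V)$ be covariant representations with $\pi$
non-degenerate. Suppose that $(\pi\times U)(b)=0$ whenever $(\rho\times V)(b)$
is compact. Given a finite-rank operator $d$ on $\Hil_\pi$, a finite-dimensional
subspace $M\subset\Hil_\rho$ and $\delta>0$, there is an isometry
$T\colon d\Hil_\pi\to M^\perp$ with $\Delta(Td)\leq\Delta(d)+\delta$.
\end{lem}
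\begin{pf}
Write $\bar\pi=\pi\times U$ and $\bar\rho=\rho\times V$. The formula
$\sigma(\bar\rho(b)+k)=\bar\pi(b)$ defines a non-degenerate representation of
$\bar\rho(A\times_\alpha\R)+\K(\Hil_\rho)$. Adjoin the identity, take $(T_i)$
from Lemma~\ref{glimm} and put $R_i(b)=\bar\rho(b)T_i-T_i\bar\pi(b)$. If
$\lambda_t$ denotes the canonical unitary multiplier of $A\times_\alpha\R$, then
\begin{align*}
(\rho(x)T_i-T_i\pi(x))\bar\pi(b)&=R_i(xb)-\rho(x)R_i(b),\\
(V_tT_i-T_iU_t)\bar\pi(b)&=R_i(\lambda_tb)-V_tR_i(b).
\end{align*}
The sets $\F b$ and $\{\lambda_tb:|t|\leq1\}$ are compact and $\bar\pi$ is
non-degenerate. Hence $\rho(x)T_i-T_i\pi(x)$ and $V_tT_i-T_iU_t$ tend to zero
strongly, uniformly in $x\in\F$ and $|t|\leq1$. Thus
$\limsup_i\Delta(T_id)\leq\Delta(d)$, and we take $T=T_i$ for large $i$.
\end{pf}

The last lemma is a form of the smoothing argument of
\cite[Proposition~1.3]{KR}. In Theorem~\ref{main} it is needed only for the easy
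implications. Write $\partial X$ for the norm derivative of
$t\mapsto V_tXU_{-t}$ at $0$, when it exists. Differentiating
$V_tX\xi=(V_tXU_{-t})U_t\xi$ shows that then $X\D(H_U)\subset\D(H_V)$ and
$\partial X=i(H_VX-XH_U)$ on $\D(H_U)$. If $k=V_1XU_{-1}-X$ is compact, then
\begin{equation}\label{bar}
\overline X=\int_0^1V_sXU_{-s}\,ds\quad\mbox{satisfies}\quad\partial\overline X=k,
\end{equation}
because $V_t\overline XU_{-t}-\overline X=\int_0^tV_skU_{-s}\,ds$ has a
norm-continuous integrand.

\begin{lem}\label{smooth}
Let $E$ be a finite-rank projection on $\Hil$ with $\|[E,U_t]\|\leq\delta\leq1/4$
for $|t|\leq1$. There is a unitary flow $v$ on $E\Hil$ such that
$\|EU_tcU_t^*E-v_tEcEv_t^*\|\leq32\delta\|c\|$ for all $c\in\B(\Hil)$ and
$|t|\leq1$.
\end{lem}
\begin{pf}
We have $\|\overline E-E\|\leq\delta$ and $\|\partial\overline E\|\leq\delta$.
So $F=(2\pi i)^{-1}\oint_{|z-1|=1/2}(z-\overline E)^{-1}dz$ is a projection with
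$\|F-E\|\leq2\delta$. The resolvents have norm at most $4$, whence
$\|\partial F\|\leq8\delta$. The finite-dimensional space $F\Hil=F\D(H_U)$
therefore lies in $\D(H_U)$, and $h=FH_UF$ satisfies
$\|(U_t-e^{ith})F\|\leq8\delta|t|$. The polar part $w$ of $FE$ is a unitary from
$E\Hil$ onto $F\Hil$ with $\|w-E\|\leq4\delta$. For $v_t=w^*e^{ith}w$ we obtain
$\|(U_t-v_t)E\|\leq16\delta$ when $|t|\leq1$, which gives the assertion.
\end{pf}

\section{Characterizations of quasi-diagonal flows}

We first show that, in proving (3)$\Rightarrow$(4), one may assume that $A$ and
all representations are unital. Recall that a representation $\sigma$ of $A$
induces the {\em regular} covariant representation
\begin{equation}\label{reg}
(\pi(x)\eta)(s)=\sigma\alpha_{-s}(x)\eta(s),\qquad (U_t\eta)(s)=\eta(s-t)
\end{equation}
on $L^2(\R,\Hil_\sigma)$, and that $\pi\times U$ is faithful if $\sigma$ is
\cite[7.7.5, 7.7.7]{Ped}.

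If $A$ has no unit, extend all representations unitally to $\tilde A=A+\C1$.
Taking $\sigma$ faithful and non-degenerate in \eqref{reg} shows that
$A\times_\alpha\R$ is an essential ideal of $\tilde A\times_\alpha\R$, so ample
representations remain ample. Condition (3) also passes to $\tilde A$. Indeed,
for $x\in\tilde A$ there is a contraction $y\in A$ with $\|xy\|$ as close to
$\|x\|$ as we wish, and
$\|E\pi(x)E\|\geq\|E\pi(xy)E\|-\|x\|\|[E,\pi(y)]\|$.

If $A$ has a unit, include it in $\F$ in (3). The projection $p=\pi(1)$ commutes
with $\pi(A)$ and $U$, and a finite-rank spectral projection of $pEp$ lies
within $3\eps$ of $Ep$. So (3) holds with unital representations. An ample
$(\rho,V)$ is the direct sum of a unital ample representation and one of the
form $(0,V^0)$, and the latter is always quasi-diagonal. For let $p_k$ be the
spectral projection of the generator of $V^0$ for $[k\eps,(k+1)\eps)$. The
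projection onto the span of $\{p_k\xi:\xi\in\omega,\ |k|\leq n\}$ commutes with
every $p_k$, hence with $V^0_t$ up to $2\eps|t|$, and it almost fixes $\omega$
for large $n$.

The next proposition supplies the operators $Y$ and $G$ of the introduction. We
intertwine $A$ alone, and then take care of the flow by the familiar device of
spreading over a long interval.

\begin{prop}\label{model}
Suppose that $A$ is unital and that $(3)$ holds with unital representations. Let
$(\rho,V)$ be a unital covariant representation, $\F=\F^*$ a finite subset of the
unit ball of $A$, $\omega$ a finite set of unit vectors in $\Hil_\rho$ and
$0<\delta<1$. Then there are a unital covariant representation on a space
$\Hil'$, a finite-rank projection $G$ on $\Hil'$ and a contraction
$Y\colon\Hil_\rho\to\Hil'$ with
$$
\Delta(G)\leq\delta,\qquad\Delta(Y)\leq\delta,\qquad
\|GY\xi\|\geq1-\delta\quad(\xi\in\omega).
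$$
\end{prop}
\begin{pf}
Fix an integer $N\geq4/\delta^2$ and consider the compact sets
$$
\G=\{\alpha_{-s}(x):x\in\F,\ 0\leq s\leq N\},\qquad
\Omega=\{V_{-s}\xi:\xi\in\omega,\ 0\leq s\leq N\}.
$$
Since $A_0=C^*(1,\G)$ is separable, (3) gives unital covariant representations
$(\pi_n,U^n)$ of $A$ and finite-rank projections $E_n$ such that
$\Delta(E_n)\leq\delta/(4N)$ and
$$
\|[E_n,\pi_n(y)]\|\to0,\qquad\|E_n\pi_n(y)E_n\|\to\|y\|\qquad(y\in A_0).
$$
Let $\pi$, $U$ and $P$ be the direct sums of the $\pi_n$, $U^n$ and $E_n$. Then
$\|[P,U_s]\|\leq\delta/4$ for $0\leq s\leq N$.

Let $D=C^*(\pi(A_0),P,\K(\Hil_\pi))$. Modulo the compacts, $P$ is central in $D$
and $y\mapsto P\pi(y)$ is an isomorphism of $A_0$ onto $PD$. Hence $D$ has a
representation $\sigma$ on $\Hil_\rho$ which vanishes on the compacts and
satisfies $\sigma(P)=1$ and $\sigma\pi=\rho$ on $A_0$. Let $(T_i)$ be the net
given by Lemma~\ref{glimm}; in particular $(1-P)T_i\to0$ strongly. By
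Lemma~\ref{qc} there is a finite-rank $0\leq e\leq1$ on $\Hil_\rho$ with
$\|[e,\rho(y)]\|\leq\delta/2$ for $y\in\G$ and $\|e\zeta\|\geq1-\delta/4$ for
$\zeta\in\Omega$. For large $i$ the contraction $X=T_ie$ satisfies
\begin{equation}\label{X}
\|\pi(y)X-X\rho(y)\|\leq\delta\quad(y\in\G),\qquad
\|PX\zeta\|\geq1-\delta/2\quad(\zeta\in\Omega).
\end{equation}

Give the circle $\R/N\Z$ its probability Haar measure and let $\tau$ be the
translation flow on $L^2(\R/N\Z)$. On $\Hil'=L^2(\R/N\Z)\otimes\Hil_\pi$ take the
covariant representation $(1\otimes\pi,\tau\otimes U)$, and define
$$
(Y\xi)(s)=U_sXV_{-s}\xi,\qquad 0\leq s<N.
$$
For $x\in\F$ and $y=\alpha_{-s}(x)$ the operator
$$
\pi(x)U_sXV_{-s}-U_sXV_{-s}\rho(x)=U_s(\pi(y)X-X\rho(y))V_{-s}
$$
has norm at most $\delta$. For $|t|\leq1$ the functions
$(\tau_t\otimes U_t)Y\xi$ and $YV_t\xi$ agree at $s$ when $0\leq s-t<N$, that is,
off a set of measure at most $1/N$. Their distance is therefore at most
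$2N^{-1/2}\|\xi\|\leq\delta\|\xi\|$. Thus $\Delta(Y)\leq\delta$.

Let $Q_m$ be the projection onto the trigonometric polynomials of degree at most
$m$ and put $G_m=Q_m\otimes(E_1\oplus\cdots\oplus E_m\oplus0)$. Since $Q_m$
commutes with $\tau$ we have $\Delta(G_m)\leq\delta$. The $G_m$ increase to
$1\otimes P$, and for $\xi\in\omega$ the second inequality in \eqref{X} gives
$$
\|P(Y\xi)(s)\|\geq\|PXV_{-s}\xi\|-\|[P,U_s]\|\geq1-3\delta/4.
$$
So we can take $G=G_m$ with $m$ large.
\end{pf}

\begin{pf}[Proof of Theorem~\ref{main}]
It is enough to consider finite self-adjoint subsets $\F$ of the unit ball and
finite sets $\omega$ of unit vectors. Let $0<\eps<1$.

\medskip
(3)$\Rightarrow$(4). We may assume that everything is unital. Let $(\rho,V)$ be
ample and take $G$, $Y$ from Proposition~\ref{model} with $\delta=\eps^2$. By
Lemma~\ref{cov} there is an isometry $T$ of $G\Hil'$ into $(Y^*G\Hil')^\perp$
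with $\Delta(TG)\leq2\eps^2$. Put
$$
Z=Y^*G+\eps TG
$$
and let $F$ be the projection onto the finite-dimensional range of $Z$. Then
$\Delta(Z)\leq4\eps^2$, and $\|Z\eta\|\geq\eps\|\eta\|$ for $\eta\in G\Hil'$ by
orthogonality. Let $c=\rho(x)$ with $x\in\F$, or $c=V_t$ with $|t|\leq1$. Since
$(1-F)Z=0$,
$$
\|(1-F)cZ\eta\|\leq\Delta(Z)\|\eta\|\leq4\eps\|Z\eta\|,\qquad\eta\in G\Hil'.
$$
Hence $\Delta(F)\leq4\eps$ by \eqref{corner}. As $0\leq Y^*GY\leq1$, we have
$\|\xi-Y^*GY\xi\|^2\leq1-\|GY\xi\|^2\leq2\eps^2$ for $\xi\in\omega$, and so
$$
\|(1-F)\xi\|\leq\|\xi-ZY\xi\|\leq3\eps.
$$
This proves (4).

\medskip
$(2')\Rightarrow(3)$. Fix an integer $N\geq2/\eps^2$ and let $\G$ again be the
set of $\alpha_{-s}(x)$ with $x\in\F$ and $0\leq s\leq N$. Applying $(2')$ to a
sufficiently dense finite subset of $\G$, we find $B,\beta,\phi$ such that
$\|\phi(y)\|\geq\|y\|-\eps$ and
$$
\|\phi(y^*y)-\phi(y)^*\phi(y)\|\leq\eps^2,\qquad
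\|\beta_t\phi(y)-\phi\alpha_t(y)\|\leq\eps/N
$$
for $y\in\G$ and $|t|\leq1$. In $N$ steps of length $s/N$ we deduce
$\|\phi\alpha_{-s}(x)-\beta_{-s}\phi(x)\|\leq\eps$ for $x\in\F$ and
$0\leq s\leq N$.

Let $B$ act on a finite-dimensional space $L$, with $\beta_t=\Ad\,v_t$ for a
unitary flow $v$. By Stinespring's theorem $\phi=w^*\sigma(\,\cdot\,)w$ for a
representation $\sigma$ and a contraction $w\colon L\to\Hil_\sigma$. Replacing
these by $\sigma\oplus0$ and $\xi\mapsto w\xi\oplus(1-w^*w)^{1/2}\xi$ makes $w$
isometric. Then
$\|\sigma(y)w-w\phi(y)\|^2=\|\phi(y^*y)-\phi(y)^*\phi(y)\|\leq\eps^2$ for
$y\in\G$, so
$$
\|\sigma\alpha_{-s}(x)wv_{-s}-wv_{-s}\phi(x)\|\leq2\eps,\qquad
x\in\F,\ 0\leq s\leq N.
$$
Let $(\pi,U)$ be the regular representation \eqref{reg}, put
$g=N^{-1/2}1_{[0,N]}$ and define an isometry $J\colon L\to\Hil_\pi$ by
$(J\xi)(s)=g(s)wv_{-s}\xi$. For $x\in\F$ and $|t|\leq1$,
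$$
\|\pi(x)J-J\phi(x)\|\leq2\eps,\qquad
\|U_tJ-Jv_t\|=\|g(\,\cdot-t)-g\|_2\leq\eps.
$$
Thus $E=JJ^*$ satisfies $\Delta(E)\leq2\eps$, by \eqref{corner}, and
$\|E\pi(x)E\|\geq\|x\|-3\eps$ for $x\in\F$. Since $\eps$ is arbitrary, (3)
follows.

\medskip
It remains to check the easy chains
$$
(4)\Rightarrow(1)\Rightarrow(3)\Rightarrow(2)\Rightarrow(2'),\qquad
(4)\Rightarrow(4')\Rightarrow(1')\Rightarrow(3')\Rightarrow(2').
$$
An infinite multiple of \eqref{reg}, with $\sigma$ faithful and non-degenerate,
is ample. This gives $(4)\Rightarrow(1)$ and $(4')\Rightarrow(1')$. For
$(1)\Rightarrow(3)$ and $(1')\Rightarrow(3')$ include in $\omega$, for each
$x\in\F$, unit vectors $\xi,\eta$ with $|\lan\xi,\pi(x)\eta\ran|$ close to
$\|x\|$. For $(3')\Rightarrow(2')$ and $(3)\Rightarrow(2)$ take
$\phi=E\pi(\,\cdot\,)E$ and $\beta_t=\Ad\,v_t$, where in the second case $v$
comes from Lemma~\ref{smooth}. That lemma also gives $(4)\Rightarrow(4')$, and
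$(2)\Rightarrow(2')$ is trivial.
\end{pf}

\section{The Weyl--von Neumann theorem and homotopy}

Both proofs use partitions of unity. Lemma~\ref{qc} provides finite-rank positive
contractions $e_0,e_1,\ldots$ with $e_ke_{k-1}=e_{k-1}$, where $e_k=1$ on a
prescribed finite-dimensional subspace. Put $e_{-1}=0$ and
$d_k=(e_k-e_{k-1})^{1/2}$. The square root is a uniform limit of polynomials on
$[0,1]$. Hence, for any prescribed $\delta_k>0$, we can arrange that $d_k$
commutes up to $\delta_k$ with a given compact set of operators and with $U_t$,
$|t|\leq1$.

\medskip
\begin{pf}[Proof of Theorem~\ref{WV}]
Define $\Delta$ by a compact set $\F$ with dense linear span in $A$. Call $X$
{\em admissible} if all the operators $\rho(x)X-X\pi(x)$ and $V_tX-XU_t$ are
compact. This property is preserved by sums, products and adjoints.

Choose $(d_k)$ on $\Hil_\pi$ with $\sum d_k^2=1$ and $\Delta(d_k)\leq2^{-k}\eps$.
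Lemma~\ref{cov} gives, one after another, isometries
$T_k\colon d_k\Hil_\pi\to\Hil_\rho$ with mutually orthogonal ranges and
$\Delta(T_kd_k)\leq2^{1-k}\eps$. The strong sum $W=\sum T_kd_k$ is an admissible
isometry with $\Delta(W)\leq4\eps$.

To get a unitary, construct such an isometry $W_\infty$ for the countably
infinite multiple of $(\pi,U)$. Let $\iota$ be the inclusion of the first summand
and $S$ the shift of the summands. Then
$$
\xi\oplus\zeta\mapsto
W_\infty\iota\xi+(W_\infty SW_\infty^*+1-W_\infty W_\infty^*)\zeta
$$
is an admissible unitary $\Hil_\pi\oplus\Hil_\rho\to\Hil_\rho$ with
$\Delta\leq20\eps$. Under the symmetric hypotheses there is a similar unitary
onto $\Hil_\pi$, and hence an admissible unitary $W\colon\Hil_\pi\to\Hil_\rho$
with $\Delta(W)\leq40\eps$.

In either case it remains to deal with the generators. Let
$\delta=\Delta(W)\leq1/4$ and form $\overline W$ as in \eqref{bar}. Both
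$\partial\overline W$ and $\overline W-W$ are compact, of norm at most $\delta$.
(For the latter, apply dominated convergence to a weakly null sequence.) The
operator $a=\overline W^*\overline W$ has spectrum in $[1/2,1]$, so
$W'=\overline Wa^{-1/2}$ is an isometry, which is unitary if $W$ is. Writing
$a^{-1/2}$ as a Cauchy integral over $|z-1|=3/4$ shows that $W'-W$ and
$\partial W'$ are compact, of norm at most a universal multiple of $\delta$.
Since $\partial(W'^*)=(\partial W')^*$ exists too, $W'^*H_VW'$ has domain
$\D(H_U)$, and there $W'^*H_VW'-H_U=-iW'^*\partial W'$. Also
$W'^*\rho(x)W'-\pi(x)=W'^*(\rho(x)W'-W'\pi(x))$. Now let $\eps\to0$.
\end{pf}

\begin{pf}[Proof of Theorem~\ref{hom}]
Let $(\rho,V)$ and $(\sigma,V')$ be ample representations of $(A,\alpha)$ and
$(B,\beta)$. The representations $\pi_s=\rho\chi_{1-s}\oplus\sigma\phi$ of $A$
act on one space $\Hil$ and are all covariant for $U=V\oplus V'$. Here $\pi_0$ is
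faithful. The pair $(\pi_1(A),U)$ is quasi-diagonal, by Theorem~\ref{main}
applied to the ample representation $(\rho\psi\oplus\sigma,U)$ of $B$. We verify
(3) for a finite set $\F=\F^*$ of contractions.

Choose $n$ so that the $\theta_k=\pi_{k/n}$ satisfy
$\|\theta_k(x)-\theta_{k+1}(x)\|\leq\eps$ on $\F$. Choose a finite-dimensional
$L\subset\Hil$ to which each $\theta_0(x)$, $x\in\F$, compresses with norm at
least $\|x\|-\eps$. Take $e_0,\ldots,e_{n-1}$ as above, with $e_0=1$ on $L$, but
put $e_n=1$. We arrange that $d_0,\ldots,d_n$ commute up to $\eps/(n+1)^2$ with
all $\theta_j(x)$, $x\in\F$, and $U_t$, $|t|\leq1$. The isometry
$W\xi=(d_k\xi)_k$ maps $\Hil$ into the space of $\theta=\bigoplus_k\theta_k$ and
intertwines $U_t$ with $\bigoplus_kU_t$ up to $\eps$.

Put $y_x=\sum_j\theta_j(x)d_j^2$. Since $d_jd_k=0$ for $|j-k|>1$, the $k$-th entry
of $Wy_x-\theta(x)W$ is
$$
\sum_j[d_k,\theta_j(x)]d_j^2+c_kd_k,\qquad
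c_k=\sum_{|j-k|=1}(\theta_j(x)-\theta_k(x))d_j^2.
$$
As $\|c_k\|\leq2\eps$ and $\sum d_k^2=1$, we get $\|Wy_x-\theta(x)W\|\leq3\eps$.
Now $y_x-\pi_1(x)$ has finite rank. So some finite-rank projection $E$ commutes
up to $\eps$ with all $y_x$ and $U_t$, $|t|\leq1$, and satisfies
$\|(1-E)|_L\|\leq\eps$. Then $F=WEW^*$ has $\Delta(F)\leq4\eps$ by
\eqref{corner}. Finally $W\xi=(\xi,0,\ldots,0)$ for $\xi\in L$, so
$\|F\theta(x)F\|\geq\|x\|-3\eps$ for $x\in\F$.
\end{pf}

\small
\begin{thebibliography}{99}

\bibitem{Ar} W. Arveson, Notes on extensions of C$^*$-algebras, Duke Math. J. 44
(1977), 329--355.

\bibitem{Br04} N. P. Brown, On quasidiagonal C$^*$-algebras, Adv. Stud. Pure
Math. 38, Math. Soc. Japan, Tokyo, 2004, 19--64.

\bibitem{Dix} J. Dixmier, {\em C$^*$-algebras}, North-Holland, 1977.

\bibitem{GS} J. Gabe, G. Szab\'o, The stable uniqueness theorem for equivariant
Kasparov theory, arXiv:2202.09809.

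\bibitem{Kas} G. G. Kasparov, Equivariant $KK$-theory and the Novikov conjecture,
Invent. Math. 91 (1988), 147--201.

\bibitem{K12} A. Kishimoto, Quasi-diagonal flows II, Math. Scand. 111 (2012),
261--295.

\bibitem{KR} A. Kishimoto, D. W. Robinson, Quasi-diagonal flows, J. Operator
Theory 66 (2011), 353--384; arXiv:0812.4588.

\bibitem{Ped} G. K. Pedersen, {\em C$^*$-algebras and their automorphism groups},
Academic Press, 1979.

\bibitem{Voi76} D. Voiculescu, A non-commutative Weyl--von Neumann theorem, Rev.
Roumaine Math. Pures Appl. 21 (1976), 97--113.

\bibitem{Voi91} D. Voiculescu, A note on quasi-diagonal C$^*$-algebras and
homotopy, Duke Math. J. 62 (1991), 267--271.

\end{thebibliography}
\end{document}
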